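\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathsf M}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$~#1:}

\title[Periodic synchronization in the kinetic Winfree equation]{Onset, stability and generic failure of periodic synchronization in the kinetic Winfree equation}
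\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kinetic Winfree equation with unbounded intrinsic frequencies, Gaussian for instance, so that only a part of the population can lock. For the standard sinusoidal sensitivity and weak coupling, we prove the phase transition predicted by Winfree in 1967. Below an explicit ratio of coupling to frequency spread, every initial density relaxes to one stationary state. At every ratio above it, there is a stable, partially locked periodic solution, whose basin is open in $L^1$ and contains the state with uniformly distributed phases. We then show that this picture is exceptional. For a generic smooth sensitivity, at every coupling strength and for every nonnegative influence function, the initial densities attracted by oscillating periodic solutions form a meagre set. A generic synchronized population then oscillates forever without becoming periodic. The first result uses a Poincar\'e map on a compact space of holomorphic functions. The second uses subharmonic resonances that no periodic mean field can suppress.
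\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
In 1967, Winfree \cite{Wi} proposed that a large population of weakly coupled biological oscillators undergoes a phase transition. If the coupling is small compared with the spread of the frequencies, the population is incoherent. Past a threshold, some of the oscillators lock together spontaneously and produce a periodic collective signal, while the others keep drifting. The mean-field form of his model is the nonlocal continuity equation
\begin{equation}\label{W}
\begin{cases}
\partial_t\mu+\partial_x(F[\mu]\mu)=0,\qquad (t,x,\omega)\in\R_+\times\T\times\R,\\
\displaystyle F[\mu](x,\omega)=\omega+\kappa\,\sigma[\mu]\,S(x),\qquad \sigma[\mu]=\int I(y)\,\mu(dy,d\omega).
\end{cases}
\end{equation}
Here $\T=\R/2\pi\mathbb Z$, $\kappa>0$ is the coupling strength, and $S,I\in C^\infty(\T)$ are the sensitivity and influence functions. We call $\sigma$ the mean field. The $\omega$-marginal $\nu$ of $\mu_t$ is constant in time.

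Winfree's scenario is mostly studied in Kuramoto's averaged model \cite{Ku}, where rotation invariance turns the collective rhythm into an equilibrium. Equation \eqref{W} has no such symmetry, and much less is known about it. Ha, Hwang, Thieullen and Yoon \cite{HHTY} recently constructed periodic solutions when $\kappa$ is small and $\nu$ is supported in an interval of length $O(\kappa)$, short enough for all oscillators to lock. They asked whether periodic solutions are stable and have open basins. The transition itself lies outside their regime, because it involves partial locking.

Partial locking brings two difficulties. First, the drifting oscillators do not contract. Relaxation can come only from phase mixing, which has to be proved around a singular and time-dependent state. Second, a continuum of drifting oscillators is driven by a periodic signal, so some of them resonate with it at every rational frequency ratio. Classical averaging does not see these resonances, and it is valid only for a finite time. We show that they are harmless when $S(x)=-\sin x$, and that for generic $S$ they destroy convergence to a periodic state.

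We use the following spaces. Let $\mathcal P^\nu$ be the set of probability measures on $\T\times\R$ with $\omega$-marginal $\nu$. It is compact for weak convergence, and $d$ denotes a metric for this topology. Let $\cL=dx/2\pi$, and let $\cD^\nu\subset\mathcal P^\nu$ consist of the measures $f\,\cL\otimes\nu$, with the $L^1(\cL\otimes\nu)$ distance between densities. For an integer $k\ge0$, let $\cD^\nu_k$ consist of those with $f\in C^k_b(\T\times\R)$, with the $C^k_b$ distance. These metric spaces are complete.

\begin{definition}\label{D1}
A \emph{solution} of \eqref{W} is a curve $\mu\in C(\R_+;\mathcal P^\nu)$ such that $\mu_t$ is the image of $\mu_0$ under $(x,\omega)\mapsto(X(t,x,\omega),\omega)$, where
\[
\partial_tX=\omega+\kappa\,\sigma[\mu_t]\,S(X),\qquad X(0,x,\omega)=x .
\]
A \emph{rhythm} is a time-periodic solution whose mean field is not constant. The \emph{basin} of a periodic or stationary solution $\mu^*$ is the set of $\mu_0$ such that $\inf_sd(\mu_t,\mu^*_s)\to0$ as $t\to\infty$.
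\end{definition}

The usual fixed point argument for $\sigma$ shows that \eqref{W} defines a continuous semiflow on $\mathcal P^\nu$; compare \cite{La}. Our subject is the following question.
\begin{quote}
``Does a Winfree population with a bell-shaped distribution of frequencies settle into a periodic rhythm once the coupling exceeds a threshold?''
\end{quote}
The answer is yes for the standard model at weak coupling (Theorem \ref{T1}). For a generic sensitivity and generic initial data, it is no at every coupling (Theorem \ref{T2}).

Section \ref{sec:2} reviews earlier work and states the assumptions and results. Section \ref{sec:3} reduces the sinusoidal model to a semiflow on holomorphic functions. Section \ref{sec:4} collects what we need about its averaged limit, and Section \ref{sec:5} proves Theorem \ref{T1}. Section \ref{sec:6}, which can be read independently, proves Theorem \ref{T2}. Section \ref{sec:7} lists what remains open.

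\section{Preliminaries}\label{sec:2}

\subsection{Previous results}
Ariaratnam and Strogatz \cite{AS} obtained the phase diagram for $S=-\sin x$, $I=1+\cos x$ from simulations and an analysis of the stationary states. They observed that the long-time behavior did not depend on the initial data, and they raised the question of non-sinusoidal sensitivities. Paz\'o and Montbri\'o \cite{PM} reduced the model with Lorentzian frequencies to a planar system by the Ott--Antonsen ansatz \cite{OA}. Omel'chenko \cite{Om} developed a method for computing periodic orbits within this ansatz. Rigorous nonlinear results for the Winfree model concern convergence to equilibrium at large coupling \cite{HPR,Ry} and completely locked motion \cite{OKT,OTK,HHTY}. Apart from the Lorentzian reduction, we know of no proof that a partially locked rhythm of \eqref{W} is stable, or that it is reached from a disordered state.

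For the Kuramoto equation, the stability of incoherence was proved in \cite{Ch,Di,FGG}. Partially locked equilibria were treated in \cite{MS} at the linear level and in \cite{DFG} at the nonlinear level. We borrow two ideas from this literature. One is that sinusoidal coupling acts by M\"obius maps \cite{MMS,OA}. The other is that passing to complex frequencies turns phase mixing into contraction \cite{OA2,DF}.

Higher harmonics are known to produce several locked branches, and hence many coexisting states, in Kuramoto-type models \cite{Da,KP}. For $\dot x=v(x)+A+Bf(t)$, Glutsyuk and Rybnikov \cite{GR} proved that every analytic $v$ with at least two distinct harmonics admits \emph{some} forcing $f$ with phase locking at all rational rotation numbers. These works suggest the mechanism of Theorem \ref{T2}. In \eqref{W} the forcing is unknown, so we need a statement that holds for \emph{every} forcing.

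\subsection{A sufficient framework $(\mathcal A)$}
Theorem \ref{T1} uses three hypotheses.
\begin{itemize}
\item $(\mathcal A_1)$ (Standard coupling): $S(x)=-\sin x$, and $I(x)=\Re\sum_{n\ge0}p_ne^{inx}$ is smooth, with $p_0>0$ and $p_1>0$.
\item $(\mathcal A_2)$ (Bell-shaped frequencies): $\nu$ is the law of $1+\gamma\xi$, where $\gamma>0$ and $\xi$ has density
\[
g(\xi)=\int_{(0,\infty)}e^{-s\xi^2}\varrho(ds)
\]
for a positive measure $\varrho$.
\item $(\mathcal A_3)$ (Analyticity): for some $a>0$, $g$ is holomorphic near the strip $0\le\Im\zeta\le a$, and $|g(\zeta)|\le C(1+|\zeta|)^{-4}$ on it.
\end{itemize}

\subsection{Explicit examples}
The pulses $I=(1+\cos x)^n$, $n\ge1$, of \cite{AS,PM} satisfy $(\mathcal A_1)$. The Gaussian density satisfies $(\mathcal A_2)$ and $(\mathcal A_3)$. So do the densities proportional to $(1+\xi^2)^{-p}$ with $p\ge2$. By the product formula for $\cosh$, so do the hyperbolic secant and logistic densities.

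\subsection{Collection of parameters and constants}
We set
\[
K=\frac{\kappa p_1}{2\gamma},\qquad K_c=\frac{2}{\pi g(0)},\qquad Z(B)=B\int_{-1}^1\sqrt{1-y^2}\,g(By)\,dy .
\]
Since $g'<0$ on $(0,\infty)$, the function $Z(B)/B$ decreases from $1/K_c$ to $0$, with negative derivative. For $K>K_c$ there is therefore a unique $A>0$ such that
\begin{equation}\label{A}
KZ(A)=A,\qquad\text{and then}\qquad KZ'(A)<1 .
\end{equation}
For $K<K_c$ we put $A=0$. In Sections \ref{sec:3}--\ref{sec:5}, $\gamma\le1$, and constants depend only on $g,I,K$ unless $\gamma$ is said to be fixed.

\subsection{Preparatory lemmas}
The first lemma is a form of the renewal theorem. Convolutions are taken on $[0,\tau]$.

\begin{lemma}\label{Lren}
Let $k\in C^1(\R_+)$ satisfy $k\ge0$ and $|k|+|k'|\le Ce^{-a\tau}$. Put $r=\sum_{n\ge1}k^{*n}$, so that $v=h+k*v$ is equivalent to $v=h+r*h$. The following hold for all small $b>0$.
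\begin{enumerate}
\item If $\int k<1$, then $r=O(e^{-b\tau})$.
\item If $\int k\ge1$, define $\lambda\ge0$ by $\int ke^{-\lambda\tau}d\tau=1$. Then $r=c_0e^{\lambda\tau}+r_1$, with $c_0>0$ and $|r_1|+|r_1'|=O(e^{(\lambda-b)\tau})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Laplace transform $\tilde k(z)$ is holomorphic and $O(|z|^{-1})$ for $\Re z\ge-a/2$. In case (2), positivity gives $\tilde k'(\lambda)<0$, and $|\tilde k(z)|<1$ for $\Re z\ge\lambda$, $z\ne\lambda$. So for small $b$ the only zero of $1-\tilde k$ in $\Re z\ge\lambda-b$ is the simple zero $\lambda$. The transform of $r-k$ is $\tilde k^2/(1-\tilde k)=O(|z|^{-2})$. Moving the inversion contour to $\Re z=\lambda-b$ gives the bound on $r_1$, with $c_0=-1/\tilde k'(\lambda)$. The bound on $r_1'$ follows from $r'=k'+k(0)r+k'*r$ and $k(0)+\int k'e^{-\lambda\tau}d\tau=\lambda$. Case (1) is the same, with no pole.
\end{proof}

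Recall that a function on $(0,\infty)$ is completely monotone if it is the Laplace transform of a positive measure. Sums and products of such functions are completely monotone. Call $\ell$ a \emph{Pick function} if it is holomorphic on $\mathbb C\setminus(-\infty,0]$, positive on $(0,\infty)$, and $\Im\ell\ge0$ on the upper half-plane $\HH$. Then $1/\ell$ and $e^{-\ell}$ are completely monotone \cite[Chapters 3 and 6]{SSV}.

\begin{lemma}\label{Lpos}
Let $G$ be bounded and holomorphic on $\HH$. If $Y\mapsto G(i\sqrt Y)/\sqrt Y$ is completely monotone, then the boundary values of $G$ satisfy $\int_\R gG\,d\xi\ge0$.
\end{lemma}
\begin{proof}
By the Poisson formula,
\[
\frac{G(i\sqrt Y)}{\sqrt Y}=\frac1\pi\int_\R\frac{G(\xi)}{Y+\xi^2}\,d\xi=\frac1\pi\int_0^\infty e^{-sY}\Big(\int_\R e^{-s\xi^2}G(\xi)\,d\xi\Big)ds .
\]
The inner integral is continuous in $s>0$. It is nonnegative by uniqueness of Laplace transforms. Integrate it against $\varrho$.
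\end{proof}

\subsection{Description of main results}

\begin{theorem}[Winfree's transition]\label{T1}
Assume $(\mathcal A)$ and fix $K>0$ with $K\ne K_c$. There is $\gamma_0>0$ such that the following hold for $0<\gamma<\gamma_0$ and $\kappa=2K\gamma/p_1$.
\begin{enumerate}
\item If $K<K_c$, there is a stationary solution $\bar\mu$ such that $\mu_t\to\bar\mu$ for every $\mu_0\in\cD^\nu$. Moreover $\int e^{ix}d\bar\mu\to0$ as $\gamma\to0$.
\item If $K>K_c$, there is a rhythm $\mu^*$ of least period $T=2\pi+O(\gamma)$ with the following properties.
\begin{enumerate}
\item \emph{(Amplitude)} $\sup_{0\le t\le T}|\int e^{ix}d\mu^*_t-\frac AKe^{it}|\to0$ as $\gamma\to0$.
\item \emph{(Partial locking)} The frequencies whose characteristics have mean speed $2\pi/T$ form an interval $[1+\gamma\xi_-,1+\gamma\xi_+]$, and $\xi_\pm\to\pm A$ as $\gamma\to0$.
\item \emph{(Stability)} The basin of $\mu^*$ meets $\cD^\nu$ in an open set. Within the invariant class of Section \ref{sec:3.1}, the orbit of $\mu^*$ is exponentially stable.
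\item \emph{(Spontaneous synchronization)} The basin contains $\mu_0=\cL\otimes\nu$. For this datum, $\sigma[\mu_t]-\sigma[\mu^*_{t+t_0}]\to0$ exponentially, for some $t_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $I=1+\cos x$ and Gaussian frequencies of standard deviation $\gamma$, the threshold is $\kappa/\gamma=\sqrt{32/\pi}$. Part (1) needs neither smallness nor regularity of the data, and part (2) is not restricted to $K$ near $K_c$.

The second theorem does not use $(\mathcal A)$ and has no small parameter.

\begin{theorem}[Generic absence of attracting rhythms]\label{T2}
There is a residual set $\mathcal S\subset C^\infty(\T)$ with the following property. Let $S\in\mathcal S$, let $I\ge0$ be smooth, and let $\kappa>0$. Let $\nu$ have an almost everywhere positive density and a finite moment of some positive order. Then the union of the basins of all rhythms of \eqref{W} is meagre in $\cD^\nu$, and in $\cD^\nu_k$ for every $k\ge0$.
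\end{theorem}

The reason is not a lack of synchronization, as the next statement shows. Its condition $\int IS'<0$ is the small-$\kappa$ form of the synchronization hypothesis of \cite{OKT,HHTY}.

\begin{corollary}\label{C1}
In Theorem \ref{T2}, assume also that $\int_\T IS'\,dx<0$. There is $\delta>0$, depending only on $I$ and $S$, such that the following holds. If $\kappa\le\delta$ and $\nu([1-\delta\kappa,1+\delta\kappa])>1-\delta$, then on a nonempty open subset of $\cD^\nu$ every solution satisfies
\[
\limsup_{t\to\infty}\sigma[\mu_t]-\liminf_{t\to\infty}\sigma[\mu_t]\ge\tfrac12(\max I-\min I)>0,
\]
and a generic solution is attracted by no periodic or stationary solution.
\end{corollary}

\section{Reduction to holomorphic functions}\label{sec:3}
In this section, we replace \eqref{W} by a semiflow on a compact set of holomorphic functions, and show that this semiflow governs all integrable data. We assume $(\mathcal A)$ until the end of Section \ref{sec:5}.

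\subsection{The reduced equation}\label{sec:3.1}
Put $\tau=\gamma t$, $\omega=1+\gamma\zeta$ and $w=e^{i(X-t)}$. The characteristic equation becomes
\begin{equation}\label{Ric}
\partial_\tau w=i\zeta w+u-\bar uw^2,
\end{equation}
with $u=(K/p_1)e^{-i\tau/\gamma}\sigma$. We consider \eqref{Ric} for $\Im\zeta\ge0$ and any continuous input with $|u|\le U$. The identity
\begin{equation}\label{disc}
\partial_\tau(1-|w|^2)=2(\Im\zeta)|w|^2-2(1-|w|^2)\Re(\bar uw)
\end{equation}
shows that the closed unit disc is forward invariant. For real $\zeta$ the flow consists of automorphisms of the disc.

\begin{lemma}\label{Lcon}
Let $y=\Im\zeta>0$. Let $w_1,w_2$ solve \eqref{Ric} in the closed disc, with inputs $u_1,u_2$, and put $v=u_1-u_2$. For $s\le\tau$,
\begin{equation}\label{diff}
(w_1-w_2)(\tau)=E(\tau,s)(w_1-w_2)(s)+\int_s^\tau E(\tau,s')\,(v-\bar vw_1w_2)(s')\,ds',
\end{equation}
where $E(\tau,s)=\exp\int_s^\tau(i\zeta-\bar u_1w_1-\bar u_2w_2)$ satisfies $|E(\tau,s)|\le C(y,U)e^{-y(\tau-s)}$.
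\end{lemma}
\begin{proof}
Formula \eqref{diff} follows from
\[
\bar u_1w_1^2-\bar u_2w_2^2=(\bar u_1w_1+\bar u_2w_2)(w_1-w_2)+\bar vw_1w_2 .
\]
By \eqref{disc}, $q_j=1-|w_j|^2$ satisfies $q_j'\ge2y-2(y+U)q_j$. Hence $q_j\ge c(y,U)>0$ after time $s+1$. Also $-\Re(\bar u_jw_j)\le\frac12(\log q_j)'$ by \eqref{disc}. So the integral of $-\Re(\bar u_jw_j)$ over $[s,\tau]$ is at most $U-\frac12\log c(y,U)$.
\end{proof}

Let $\cH$ be the set of holomorphic functions $\beta$ on $\HH$ with $|\beta|\le1$. For functions on the line $\Gamma=\R+ia$ we use the norm
\[
\|\beta\|=\int_\R|\beta(\xi+ia)|\,\langle\xi\rangle^{-4}d\xi,\qquad\langle\xi\rangle=1+|\xi| .
\]
For a bounded sequence of holomorphic functions on $\HH$, three notions of convergence coincide: in this norm, pointwise, and weak-$*$ for the boundary values. This follows from Montel's theorem, the identity theorem and the Poisson formula. In particular $\cH$ is compact.

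Let $\M[\beta]\in\mathcal P^\nu$ be the measure whose conditional law at $\omega=1+\gamma\xi$ is the harmonic measure of the disc at $\beta(\xi)$, a Dirac mass if $|\beta(\xi)|=1$. Equivalently,
\[
\int e^{inx}\phi(\omega)\,d\M[\beta]=\int_\R\beta(\xi)^n\phi(1+\gamma\xi)g(\xi)\,d\xi,\qquad n\ge0 .
\]
This is the Ott--Antonsen class. The map $\M$ is a homeomorphism onto its image, and $\M[0]=\cL\otimes\nu$. By $(\mathcal A_3)$,
\[
z_n(\beta):=\int_\R g\beta^n=\int_\Gamma g\beta^n,\qquad |z_n(\beta)|\le1,\qquad|z_n(\beta)-z_n(\tilde\beta)|\le Cn\|\beta-\tilde\beta\| .
\]
Consider the equation on $\cH$
\begin{equation}\label{R}
\partial_\tau\beta=i\zeta\beta+u-\bar u\beta^2,\qquad
u=\frac K{p_1}e^{-i\tau/\gamma}\Big(\Re\sum_{n\ge0}p_ne^{in\tau/\gamma}z_n(\beta)+\varepsilon(\tau)\Big),
\end{equation}
where $\varepsilon$ is a given real continuous function with $|\varepsilon|\le2\|I\|_\infty$. We write $(\mathrm R_\gamma)$ for the case $\varepsilon=0$. Lemma \ref{Lcon}, a fixed point argument for $u$ and Gr\"onwall's inequality give unique global solutions. They satisfy $|\partial_\tau\beta|\le C\langle\xi\rangle$ on $\Gamma$, and
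\begin{equation}\label{lip}
\|\beta^1(\tau)-\beta^2(\tau)\|\le Ce^{C(\tau-s)}\Big(\|\beta^1(s)-\beta^2(s)\|+\sup_{[s,\tau]}|\varepsilon^1-\varepsilon^2|\Big).
\end{equation}
When $\varepsilon=0$, the function $\alpha=e^{i\tau/\gamma}\beta$ solves an autonomous equation, whose semiflow we denote by $\cT_\tau$. Automorphisms of the disc preserve the family of harmonic measures. Hence $t\mapsto\M[\cT_{\gamma t}\alpha_0]$ solves \eqref{W}.

\subsection{Loss of memory}
Let $\mu$ be a solution with $\mu_0\in\cD^\nu$, and let $u$ be its input. Solve \eqref{Ric} with this input and $\beta(0)=0$. We call $\alpha=e^{i\tau/\gamma}\beta$ the \emph{shadow} of $\mu$. Then $\beta$ solves \eqref{R} with $\varepsilon(\gamma t)=\sigma[\mu_t]-\sigma[\M[\alpha(\gamma t)]]$.

\begin{lemma}\label{Lmem}
Fix $\gamma$ and $\mu_0\in\cD^\nu$. Then $d(\mu_t,\M[\alpha(\gamma t)])\to0$. For every $\eta>0$ there are $\tau_0$ and a neighborhood of $\mu_0$ in $\cD^\nu$ on which $\sup_{\tau\ge\tau_0}|\varepsilon|\le\eta$.
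\end{lemma}
\begin{proof}
Let $f$ be the density of $\mu_0$. Take densities $f_j\to f$ in $L^1$ and times $\tau_j\to\infty$. Using the input generated by $f_j$, let $w_j(x,\zeta)$ and $\beta_j(\zeta)$ be the values at time $\tau_j$ of the solutions of \eqref{Ric} issued from $e^{ix}$ and $0$. For fixed $x$ and $n\ge1$, the function $w_j^n-\beta_j^n$ is holomorphic on $\HH$ and bounded by $2$. It tends to zero pointwise by Lemma \ref{Lcon}, so its boundary values tend to zero weak-$*$. Since $f(x,1+\gamma\,\cdot)g\in L^1(\R)$ for almost every $x$, dominated convergence gives
\[
\iint(w_j^n-\beta_j^n)\,\phi(\xi)\,f(x,1+\gamma\xi)\,g(\xi)\,d\xi\,\cL(dx)\to0
\]
for every bounded $\phi$. The same holds with $f_j$ in place of $f$. Taking $f_j=f$ proves the first claim. Taking $\phi=1$ and using $\sum|p_n|<\infty$ gives $\varepsilon_j(\tau_j)\to0$, which proves the second.
\end{proof}

A stationary or periodic orbit $\cO$ of $\cT$ is \emph{exponentially stable} if there are $C,c>0$ such that $\dist(\cT_\tau\alpha,\cO)\le Ce^{-c\tau}\dist(\alpha,\cO)$ for all $\alpha\in\cH$ near $\cO$.

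\begin{lemma}\label{Ltr}
Fix $\gamma$ and let $\cO$ be exponentially stable. Then the basin of $\M[\cO]$ meets $\cD^\nu$ in an open set. If $\cO$ attracts every point of $\cH$, the basin contains $\cD^\nu$.
\end{lemma}
\begin{proof}
Choose $L$ such that $\cT_L$ halves small distances to $\cO$. By \eqref{lip}, any shadow satisfies
\[
\dist(\alpha(\tau+L),\cO)\le\tfrac12\dist(\alpha(\tau),\cO)+C\sup_{[\tau,\tau+L]}|\varepsilon|
\]
whenever $\alpha(\tau)$ is near $\cO$. Recall that $\varepsilon\to0$. Hence there is $\eta>0$ such that $\alpha(\tau)\to\cO$ as soon as, for some $\tau_0$,
\begin{equation}\label{trap}
\dist(\alpha(\tau_0),\cO)<\eta\qquad\text{and}\qquad\sup_{\tau\ge\tau_0}|\varepsilon|\le\eta .
\end{equation}
By Lemma \ref{Lmem}, $\mu_0$ is in the basin exactly when $\alpha(\tau)\to\cO$. In that case \eqref{trap} holds for a large $\tau_0$ on a whole neighborhood of $\mu_0$. This uses Lemma \ref{Lmem} and the continuous dependence of $\alpha(\tau_0)$ on $\mu_0$.

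For the last claim, take $\tau_j\to\infty$ with $\alpha(\tau_j)\to\alpha_\infty$. By \eqref{lip}, $\alpha(\tau_j+s)\to\cT_s\alpha_\infty$ for each $s$. Taking $s$ large and then $j$ large gives \eqref{trap}.
\end{proof}

\subsection{Averaging}
Let $(\mathrm R_0)$ denote \eqref{Ric} on $\cH$ with $u=\frac K2z_1(\beta)$. This is the Ott--Antonsen form of the Kuramoto equation. It is well posed in the same way, and invariant under $\beta\mapsto e^{i\theta}\beta$.

\begin{lemma}\label{Lav}
Every solution of $(\mathrm R_\gamma)$ satisfies
\begin{equation}\label{chi}
u=\tfrac K2z_1(\beta)+\chi'+O(\gamma),\qquad|\chi|\le C\gamma .
\end{equation}
Let $\beta_j$ solve $(\mathrm R_{\gamma_j})$ with $\gamma_j\to0$, and let $s_j\equiv0$ or $s_j\to\infty$. Then a subsequence of $\beta_j(s_j+\cdot)$ converges locally uniformly, on $\R_+$ or $\R$ respectively, to a solution of $(\mathrm R_0)$. The inputs converge weak-$*$.
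\end{lemma}
\begin{proof}
Expanding the real part in \eqref{R} gives $u=\frac K2z_1+\sum_{k\ne0}c_k(\tau)e^{ik\tau/\gamma}$. We have $\sum(|c_k|+|c_k'|)\le C$, since $|z_n|\le1$ and $|\partial_\tau z_n|\le Cn$. Take $\chi=\gamma\sum c_ke^{ik\tau/\gamma}/(ik)$. The curves $\beta_j$ are uniformly Lipschitz in the compact set $\cH$, so a subsequence converges. By \eqref{chi} the inputs converge weak-$*$ to $\frac K2z_1$ of the limit. We can then pass to the limit in the integral form of \eqref{Ric} for each $\zeta$.
\end{proof}

\section{The averaged equation}\label{sec:4}
This section contains auxiliary facts about $(\mathrm R_0)$. Lemma \ref{Llin} is a version of the linear stability results of \cite{MS,DFG}, and Lemma \ref{Lsub} is a version of Dietert's global stability theorem \cite{Di}. We prove them in the form needed here.

For $B\ge0$, let
\[
\beta_B(\zeta)=\frac{B}{\sqrt{B^2-\zeta^2}-i\zeta},
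\]
where the root has positive real part. This is the stationary solution in $\cH$ of \eqref{Ric} with $u=B/2$. On $\R$, for $B>0$, its real part is $(1-\xi^2/B^2)_+^{1/2}$ and its imaginary part is odd. Hence $z_1(\beta_B)=Z(B)$, and $\beta_*:=\beta_A$ is an equilibrium of $(\mathrm R_0)$. Put
\[
\Lambda=\sqrt{A^2-\zeta^2}=A\beta_*-i\zeta,\qquad
\mathcal Vv(\tau)=\int_0^\tau e^{-\Lambda(\tau-s)}\big(v(s)-\bar v(s)\beta_*^2\big)ds .
\]
Since $\Re\beta_*\ge0$, we have $\Re\Lambda\ge\Im\zeta$.

\begin{lemma}\label{Llin}
Let $K\ne K_c$. There are $C>0$ and $b\in(0,a)$, independent of $L$, with the following property. If $v$ is bounded and
\[
v=h+\frac K2\int_\Gamma g\,\mathcal Vv,\qquad|h|\le e^{-a\tau}\quad\text{on }[0,L],
\]
then $\|\mathcal Vv(\tau)-ic\beta_*\|\le Ce^{-b\tau}$ on $[0,L]$ for a real $c$ with $|c|\le C$.
\end{lemma}
\begin{proof}
Let $k_\pm(\tau)=\frac K2\int_\Gamma ge^{-\Lambda\tau}(1\pm\beta_*^2)$. At $\zeta=iy$, with $Y=y^2$, we have $\Lambda=\sqrt{A^2+Y}$ and
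\[
\frac{1-\beta_*^2}{y}=\frac2{\Lambda+y},\qquad\frac{1+\beta_*^2}y=\frac1y\Big(1+\frac{A^2}{(\Lambda+y)^2}\Big).
\]
Both $y$ and $\Lambda$ are Pick functions of $Y$. So $k_\pm\ge0$ by Lemma \ref{Lpos}, and the equation splits into
\[
\Re v=\Re h+k_-*\Re v,\qquad\Im v=\Im h+k_+*\Im v .
\]
If $A=0$, then $\int k_\pm=K/K_c<1$. If $A>0$, the stationary equation gives
\[
\frac{1-\beta_*^2}\Lambda=2\,\partial_B\beta_B\big|_{B=A},\qquad\frac{1+\beta_*^2}\Lambda=\frac{2\beta_*}A .
\]
By \eqref{A}, $\int k_-=KZ'(A)<1$ and $\int k_+=1$.

Extend $h$ by zero beyond $L$. Lemma \ref{Lren} gives $v=ic'+O(e^{-b\tau})$, where $c'$ is real and bounded, and $c'=0$ if $A=0$. Hence $\mathcal Vv=ic'(1+\beta_*^2)/\Lambda+O(e^{-b\tau})$ uniformly on $\Gamma$.
\end{proof}

\begin{lemma}\label{Lsub}
If $K<K_c$, every solution of $(\mathrm R_0)$ tends to $0$.
\end{lemma}
\begin{proof}
We use the nonlinear Plancherel identity for Dirac systems; see \cite{De}. Let $\beta^0$ solve \eqref{Ric} with the input $u$ of the given solution $\beta$, and with $\beta^0(0)=0$. The function $H=2\int_0^\tau\bar u\beta^0ds$ is bounded and holomorphic on $\HH$. By \eqref{disc}, $\Re H=-\log(1-|\beta^0(\tau)|^2)\ge0$ on $\R$. Duhamel's formula gives $|\beta^0(s,iy)|\le2U/y$, and $y\beta^0(s,iy)\to u(s)$ as $y\to\infty$ for $s>0$. By the Poisson formula and monotone convergence,
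\[
\int_\R\Re H\,d\xi=\lim_{y\to\infty}\pi y\Re H(iy)=2\pi\int_0^\tau|u|^2 .
\]
On the other hand $z_1(\beta^0(s))=2u(s)/K+O(e^{-as})$ by Lemma \ref{Lcon}. Therefore
\[
\frac4K\int_0^\tau|u|^2-C\le\int_\R g\Re H\le2\pi g(0)\int_0^\tau|u|^2=\frac4{K_c}\int_0^\tau|u|^2 .
\]
So $u\in L^2(\R_+)$. Formula \eqref{diff} with $w_2=u_2=0$ then gives $\beta\to0$.
\end{proof}

By Lemma \ref{Lcon}, a bounded input $u$ on $\R$ determines a unique solution $\beta[u]:\R\to\cH$ of \eqref{Ric}. It is the limit, as $s\to-\infty$, of the solutions vanishing at time $s$. The next lemma shows that $u\mapsto z_1(\beta[u])$ preserves the order of real inputs.

\begin{lemma}\label{Lord}
Let $u$ be real, $\beta=\beta[u]$, and
\[
G=(1-\beta(s)^2)\exp\int_s^\tau(i\zeta-2u\beta),\qquad k_u(\tau,s)=\int_\Gamma gG,\qquad s<\tau .
\]
Then $0\le k_u(\tau,s)\le Ce^{-a(\tau-s)}$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma \ref{Lcon}, whose proof also gives $|\beta|<1$ on $\HH$. Write $\zeta=iy$ and $Y=y^2\in\mathbb C\setminus(-\infty,0]$. The functions $\ell_\pm=\frac y2\frac{1\mp\beta}{1\pm\beta}$ satisfy
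\[
\partial_\tau\ell_\pm=\frac Y4-\ell_\pm^2\mp2u\ell_\pm,\qquad
\partial_\tau\Im\ell_\pm=\frac{\Im Y}4-2(\Re\ell_\pm\pm u)\Im\ell_\pm .
\]
For $\Im Y>0$ the condition $\Im\ell_\pm\ge0$ is thus forward invariant, and it holds when $\beta=0$. Hence it holds for $\beta[u]$. For $Y>0$ we have $\beta\in(-1,1)$, so $\ell_\pm>0$. Therefore
\[
\ell=\ell_++\ell_-=y\,\frac{1+\beta^2}{1-\beta^2}
\]
is a Pick function of $Y$ at each time. Now $\partial_\tau\log(1-\beta^2)=\ell-y-2u\beta$ and $(1-\beta^2)/y=2/(\ell+y)$. It follows that
\[
\frac{G(iy)}y=\frac2{\ell(\tau)+y}\exp\Big(-\int_s^\tau\ell\Big).
\]
This is completely monotone in $Y$, and Lemma \ref{Lpos} applies.
\end{proof}

Let $k(\tau)=\frac K2\int_\R ge^{i\xi\tau}d\xi$. It is positive by $(\mathcal A_2)$, and $\int_0^\infty k=K/K_c$. For $K>K_c$, define $\lambda>0$ by $\int_0^\infty ke^{-\lambda\tau}d\tau=1$.

\begin{lemma}\label{Lhet}
Let $K>K_c$. Let $\beta:\R\to\cH$ solve $(\mathrm R_0)$, and suppose that $z=z_1(\beta)$ satisfies $z=ce^{\lambda\tau}+O(e^{2\lambda\tau})$ as $\tau\to-\infty$, with $c\ne0$. Then $\beta(\tau)\to(c/|c|)\beta_*$ as $\tau\to\infty$.
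\end{lemma}
\begin{proof}
After a rotation we may assume $c>0$.

\step{Step A ($z$ is real)} The function $\tilde\beta(\tau,\zeta)=\overline{\beta(\tau,-\bar\zeta)}$ also solves $(\mathrm R_0)$, and $z_1(\tilde\beta)=\bar z$. By \eqref{diff} with $w_2=u_2=0$, both solutions are $O(e^{\lambda\tau})$ uniformly on $\Gamma$. For this pair, $E(\tau,s)=e^{i\zeta(\tau-s)}(1+O(e^{2\lambda\tau}))$ when $\tau\le0$. So \eqref{diff} gives, for $v=z-\bar z$ and $\tau\le0$,
\[
|v(\tau)|\le\int_{-\infty}^\tau\big(k(\tau-s)+Ce^{2\lambda\tau}e^{-a(\tau-s)}\big)|v(s)|\,ds .
\]
The finite number $N=\sup_{\tau\le\tau_0}e^{-2\lambda\tau}|v|$ therefore satisfies
\[
N\le\Big(\int_0^\infty ke^{-2\lambda s}ds+Ce^{2\lambda\tau_0}\Big)N .
\]
For very negative $\tau_0$ the bracket is less than $1$, so $N=0$. By uniqueness, $\tilde\beta=\beta$ for all times.

\step{Step B ($z$ increases)} Fix $h>0$ and now put $v=z(\cdot+h)-z$. The asymptotics give $v\ge0$ on some half-line $(-\infty,\tau_0]$. Let $u_\theta=\frac K2(z+\theta v)$. Differentiating $z_1(\beta[u_\theta])$ in $\theta$ by means of \eqref{diff}, we get
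\[
v(\tau)=\frac K2\int_0^1\int_{-\infty}^\tau k_{u_\theta}(\tau,s)\,v(s)\,ds\,d\theta .
\]
By Lemma \ref{Lord}, the negative part satisfies $v^-(\tau)\le C\int_{\tau_0}^\tau v^-$, so it vanishes. Thus $z$ increases to some $z_\infty\in(0,1]$. By Lemma \ref{Lcon}, $\beta\to\beta_{Kz_\infty}$. Hence $z_\infty=Z(Kz_\infty)$, which means $Kz_\infty=A$.
\end{proof}

\section{Existence and attraction of the periodic solution}\label{sec:5}
In this section, we return to $(\mathrm R_\gamma)$ and prove Theorem \ref{T1}.

\subsection{A difference estimate uniform in $\gamma$}
The linearized flows of $(\mathrm R_\gamma)$ and $(\mathrm R_0)$ need not be close in operator norm, because a perturbation may be concentrated near the resonant frequencies $\xi\in\gamma^{-1}\mathbb Z$. We therefore treat the freely transported part of a perturbation as a decaying source, and average only the feedback.

\begin{lemma}\label{Lunif}
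Let $K\ne K_c$. There is $C_1$ such that for all $L,\eta>0$ there is $\delta>0$ with the following property. Let $\gamma\le\delta$, let $\beta^1,\beta^2$ solve $(\mathrm R_\gamma)$ with $\|\beta^i(0)-\beta_*\|\le\delta$, and put $D=\|\beta^1(0)-\beta^2(0)\|$. Then for some real $c$ with $|c|\le C_1D$, and all $\tau\in[0,L]$,
\[
\|\beta^i(\tau)-\beta_*\|\le\eta,\qquad\|\beta^1(\tau)-\beta^2(\tau)-ic\beta_*\|\le(C_1e^{-b\tau}+\eta)D .
\]
\end{lemma}
\begin{proof}
Fix $L$ and $\eta$, and take any sequence of such pairs with $\delta\to0$ and $D>0$. It suffices to prove the conclusion along a subsequence, with $C_1$ independent of $L$, $\eta$ and the sequence. We omit the sequence index.

By Lemma \ref{Lav} and uniqueness for $(\mathrm R_0)$, $\beta^i\to\beta_*$ uniformly on $[0,L]$, and $u^i\to A/2$ weak-$*$. This gives the first inequality. It also shows that $E(\tau,s)\to e^{-\Lambda(\tau-s)}$ for each $\zeta\in\Gamma$, uniformly in $0\le s\le\tau\le L$.

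Put $v=(u^1-u^2)/D$. By \eqref{lip}, $|v|\le C_L$. By \eqref{diff}, $(\beta^1-\beta^2)/D=\varphi_0+\varphi_1$, where
\[
\|\varphi_0(\tau)\|\le Ce^{-a\tau},\qquad\varphi_1(\tau)=\int_0^\tau E(\tau,s)(v-\bar v\beta^1\beta^2)(s)\,ds .
\]
On $\Gamma$ we have $|\varphi_1|\le C_L$ and $|\partial_\tau\varphi_1|\le C_L\langle\xi\rangle$. With $Q_n=\sum_{j=0}^{n-1}(\beta^1)^j(\beta^2)^{n-1-j}$,
\[
v=\frac K{p_1}e^{-i\tau/\gamma}\Re\sum_{n\ge1}p_ne^{in\tau/\gamma}\int_\Gamma gQ_n(\varphi_0+\varphi_1).
\]
Let $h$ be the contribution of $\varphi_0$. Then $|h|\le C_0e^{-a\tau}$, with $C_0$ independent of $L$. The functions $\int_\Gamma gQ_n\varphi_1$ have Lipschitz norm at most $C_Ln^2$ in $\tau$. As in \eqref{chi}, it follows that
\[
v-h-\frac K2\int_\Gamma g\varphi_1\to0\quad\text{weak-}* .
\]
Pass to a subsequence on which $v\to v_\infty$ and $h\to h_\infty$ weak-$*$. Then $\varphi_1\to\mathcal Vv_\infty$ pointwise. By the bounds on $\varphi_1$, the convergence also holds in norm, uniformly on $[0,L]$. Thus $v_\infty=h_\infty+\frac K2\int_\Gamma g\mathcal Vv_\infty$, with $|h_\infty|\le C_0e^{-a\tau}$. Lemma \ref{Llin} and the bound on $\varphi_0$ give the second inequality.
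\end{proof}

\subsection{Departure from the uniform state}
The datum $\beta=0$ is an equilibrium of $(\mathrm R_0)$, so averaging alone says nothing about its fate. It is not an equilibrium of $(\mathrm R_\gamma)$: the mean $p_0$ of the pulse excites the unstable mode at order $\gamma$.

\begin{lemma}\label{Lesc}
Let $K>K_c$, let $\beta$ solve $(\mathrm R_\gamma)$ with $\beta(0)=0$, and put $s_\gamma=\lambda^{-1}\log(1/\gamma)$. Every subsequential limit of $\beta(s_\gamma+\cdot)$ as $\gamma\to0$ tends to $-i\beta_*$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
Write $z=z_1(\beta)$, $e_\gamma(\tau)=e^{-i\tau/\gamma}$ and $R(\tau)=\gamma+\sup_{[0,\tau]}|z|\le2$.

\step{Step A (A Volterra equation for $z$)} Formula \eqref{diff} with $w_2=u_2=0$ reads $\beta=\int_0^\tau E(\tau,s)u(s)\,ds$. Insert \eqref{chi} and integrate by parts, using $|\partial_sE|\le C\langle\xi\rangle e^{-a(\tau-s)}$. This gives $|\beta|\le C\langle\xi\rangle R$ on $\Gamma$. By $(\mathcal A_3)$, $\int_\Gamma|g\beta^2|\le CR^2$ and $\int_\Gamma|g\zeta\beta|\le CR$. Hence $|z_n|\le CR^2$ for $n\ge2$, and
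\[
u=\frac K2\Big(z+\frac{2p_0}{p_1}e_\gamma+\bar ze_\gamma^2\Big)+O(R^2),\qquad z'=\frac{Kp_0}{p_1}e_\gamma+O(R).
\]
In particular $\bar z'e_\gamma^2$ is a constant multiple of $e_\gamma$, up to $O(R)$. Two integrations by parts then give $k*(\bar ze_\gamma^2)=O(\gamma R)=O(R^2)$. Now apply Duhamel's formula to \eqref{Ric} with the propagator $e^{i\zeta\tau}$, and integrate against $g$ on $\Gamma$. We obtain
\[
z=k*z+\frac{2p_0}{p_1}\,k*e_\gamma+O(R^2).
\]

\step{Step B (Growth)} Apply Lemma \ref{Lren}(2) with $b<\lambda$. Since $k+r*k=r$,
\[
z=\frac{2p_0}{p_1}\,r*e_\gamma+O\Big(R^2+\int_0^\tau e^{\lambda(\tau-s)}R(s)^2ds\Big).
\]
Computing the exponential part and integrating the part $r_1$ by parts, we find
\[
r*e_\gamma=\frac{c_0\gamma}{i+\gamma\lambda}e^{\lambda\tau}+O(\gamma e^{(\lambda-b)\tau}).
\]
Let $\epsilon=\gamma e^{\lambda\tau}$. These formulas provide $C_2\ge1$ and $C_3$ such that the bound $R\le2C_2\epsilon$ on $[0,\tau]$ implies $R\le C_2\epsilon+C_3\epsilon^2$ there. Since $R(0)=\gamma$, continuity gives $R\le2C_2\epsilon$ as long as $\epsilon\le C_2/(2C_3)$. In this range,
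\[
z=\frac{2p_0c_0}{p_1(i+\gamma\lambda)}\,\epsilon+O(\epsilon e^{-b\tau}+\epsilon^2).
\]
Replace $\tau$ by $s_\gamma+\tau$ and let $\gamma\to0$. The limit solves $(\mathrm R_0)$ on $\R$, and satisfies the hypothesis of Lemma \ref{Lhet} with $c=-2ip_0c_0/p_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We treat part (1) in Step A and part (2) in Steps B--E.

\step{Step A (The case $K<K_c$)} Here $\beta_*=0$. Apply Lemma \ref{Lunif} with $C_1e^{-bL}+\eta\le\frac12$. Then $\cT_L$ is $\frac12$-Lipschitz on the ball $\mathcal B=\{\beta\in\cH:\|\beta\|\le\delta\}$. By Lemma \ref{Lav}, $\|\cT_L0\|\to0$ as $\gamma\to0$. So for small $\gamma$, $\cT_L$ maps $\mathcal B$ into itself and has a unique fixed point $\beta^\gamma$ there, with $\beta^\gamma\to0$. For small $\tau$, the point $\cT_\tau\beta^\gamma$ is also a fixed point in $\mathcal B$. Thus $\beta^\gamma$ is stationary, and by \eqref{lip} it is exponentially stable.

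For small $\gamma$, every trajectory in $\cH$ enters $\mathcal B$. Otherwise Lemma \ref{Lav} would produce a solution of $(\mathrm R_0)$ with $\|\beta\|\ge\delta$ for all times, contrary to Lemma \ref{Lsub}. Lemma \ref{Ltr} now proves (1), with $\bar\mu=\M[\beta^\gamma]$.

\step{Step B (The Poincar\'e map)} Let $K>K_c$. Define $\cN(\beta)=\beta\,\overline{z_1(\beta)}/|z_1(\beta)|$. The functional $z_1$ is linear and bounded for $\|\cdot\|$, and $z_1(\beta_*)>0$. So $\cN$ is smooth near $\beta_*$ in the real Banach space defined by this norm. It is rotation invariant, so $D\cN(\beta_*)(i\beta_*)=0$. Hence, for small $\eta$, for $\beta,\tilde\beta$ within $\eta$ of $\beta_*$, and for any real $c$,
\begin{equation}\label{N}
\|\cN(\beta)-\cN(\tilde\beta)\|\le C\|\beta-\tilde\beta-ic\beta_*\|+C\eta\|\beta-\tilde\beta\| .
\end{equation}
Take $\delta$ from Lemma \ref{Lunif} for the interval $[0,L+1]$, and put
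\[
\Sigma=\{\beta\in\cH:\ \|\beta-\beta_*\|\le\delta,\ z_1(\beta)\in(0,\infty)\},\qquad N=\lceil L/(2\pi\gamma)\rceil .
\]
The set $\Sigma$ is compact. For a solution with $\beta(0)\in\Sigma$, the angle $\vartheta=\arg z_1(\beta)$ satisfies $|\vartheta|\le1$ and $|\vartheta'|\le C$ on $[0,L+1]$. For small $\gamma$, the argument $\tau/\gamma+\vartheta(\tau)$ of $z_1(\cT_\tau\beta(0))$ increases at rate at least $1/(2\gamma)$. Let $\tau_n$ be the time at which it equals $2\pi n$. If $\Pi$ denotes the first return map to $\{z_1>0\}$, then
\[
\Pi^n\beta(0)=\cN(\beta(\tau_n))\quad(n\le N+1),\qquad\tau_N=L+O(\gamma).
\]
For two data in $\Sigma$ at distance $D$, Lemma \ref{Lunif} gives $\|\beta^1-\beta^2\|\le CD$ on $[0,L+1]$. Hence $|\tau_N^1-\tau_N^2|\le C\gamma D$. Combining \eqref{N}, Lemma \ref{Lunif} and $\|\partial_\tau\beta\|\le C$, we get
\[
\|\Pi^N\beta^1(0)-\Pi^N\beta^2(0)\|\le C(e^{-bL}+\eta+\gamma)D,
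\]
with $C$ independent of $L$ and $\eta$. Fix $L$ large and $\eta$ small. Then $\Pi^N$ is $\frac12$-Lipschitz on $\Sigma$ for all small $\gamma$.

\step{Step C (The periodic orbit)} By Lemma \ref{Lav}, $\Pi^N\beta_*\to\beta_*$ as $\gamma\to0$. So $\Pi^N$ maps $\Sigma$ into itself and has a unique fixed point $\beta^\gamma$, with $\beta^\gamma\to\beta_*$. The point $\Pi\beta^\gamma$ is within $O(\gamma)$ of $\beta^\gamma$, so it lies in $\Sigma$. It is also fixed by $\Pi^N$. Hence $\Pi\beta^\gamma=\beta^\gamma$.

The orbit $\cO$ of $\beta^\gamma$ is thus periodic, with least period $\tau_1=2\pi\gamma+O(\gamma^2)$. Put $T=\tau_1/\gamma$ and $\mu^*_t=\M[\cT_{\gamma t}\beta^\gamma]$. For each $n$, uniformly in $t\in[0,T]$,
\[
\int e^{inx}d\mu^*_t=e^{int}z_n(\beta_*)+o(1).
\]
This proves (a). It also shows that $\sigma[\mu_t^*]$ is not constant, because $p_1z_1(\beta_*)\ne0$.

Now fix $\gamma$. The iterates of $\Pi^N$ on $\Sigma$ converge geometrically, and so do the return times $\tau_N$. Hence every trajectory meeting $\Sigma$ converges exponentially to a time shift of the periodic one. By \eqref{lip} and the lower bound on the angular speed, a trajectory starting at a small distance $D$ from $\cO$ meets $\Sigma$ within two periods, at distance $O(D)$ from $\beta^\gamma$. So $\cO$ is exponentially stable, and Lemma \ref{Ltr} proves (c).

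\step{Step D (Partial locking)} Let $\Phi_\omega=X(T,\cdot,\omega)$ be the lifted period map of $\mu^*$. The phase $\psi=X-t$ solves $\partial_\tau\psi=\xi+2\Im(ue^{-i\psi})$, and
\[
\Phi^N_{1+\gamma\xi}(x)-2\pi N=\psi(\tau_N)-\vartheta(\tau_N).
\]
As $\gamma\to0$, we have $u\to A/2$ weak-$*$ and $\vartheta(\tau_N)\to0$. So for fixed $\xi$ the left side converges, uniformly in $x$, to the time-$L$ map of $\psi'=\xi-A\sin\psi$. The displacement of this map changes sign if $|\xi|<A$, and has the strict sign of $\xi$ if $|\xi|>A$. For small $\gamma$, the mean speed therefore equals $2\pi/T$ in the first case and differs from it in the second. The mean speed is continuous and nondecreasing in $\omega$, so (b) follows.

\step{Step E (The uniform datum)} Suppose that $\cT_\tau0$ never meets $\Sigma$ for a sequence $\gamma\to0$. By Lemmas \ref{Lav} and \ref{Lesc}, along a subsequence there are time intervals of length $1$ on which $\beta(\tau)$ is as close to $-i\beta_*$ as we wish. Each contains a time at which $e^{i\tau/\gamma}z_1(\beta(\tau))>0$. At that time $\cT_\tau0=\cN(\beta(\tau))$, which is close to $\cN(-i\beta_*)=\beta_*$ and so lies in $\Sigma$. This is a contradiction. Since $\M[0]=\cL\otimes\nu$, Step C proves (d).\qed

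\section{Generic sensitivity functions}\label{sec:6}
In this section, we drop $(\mathcal A)$ and prove Theorem \ref{T2}. We first show that, for generic $S$, every periodic mean field creates repelling subharmonic orbits. These divide the oscillators into groups that never exchange mass. A periodic limit forces the groups to have equal masses, and generic data do not meet this condition.

\subsection{Resonances that no forcing can suppress}
For an integer $m\ge2$, let $\mathcal C_m$ be the set of $S\in C^\infty(\T)$ for which there exist $L\in[1/m,m]$, $\omega\in[-m,m]$, a closed arc $V$ of length $1/m$, and a function $h:[0,L]\to[0,m]$ with $|h(t)-h(s)|\le m|t-s|^{1/m}$, such that:
\begin{enumerate}
\item[(i)] the flow of $\dot x=\omega+h(t)S(x)$ from time $0$ to time $L$ is the identity of $\T$;
\item[(ii)] for each $y\in V$ there is $t\in[0,L]$ with $h(t)\ge1/m$ and $\omega+h(t)S(y)=0$.
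\end{enumerate}

\begin{lemma}\label{Lgen}
Each $\mathcal C_m$ is closed and has empty interior in $C^\infty(\T)$.
\end{lemma}
\begin{proof}
Closedness follows from the Arzel\`a--Ascoli theorem. Fix $S_0\in C^\infty(\T)$ and an integer $j\ge5$. Let $Y\subset\T$ be a finite set meeting every closed arc of length $1/m$. Let $\psi\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $N$ put
\[
\psi_N(x)=\sum_{y\in Y}N\psi(N(x-y)),\qquad\epsilon=N^{-j},\qquad S_N=S_0+\epsilon\psi_N .
\]
Then $S_N\to S_0$ in $C^{j-2}$. Since $j$ is arbitrary, it suffices to show that $S_N\notin\mathcal C_m$ for large $N$. Suppose that $S_N\in\mathcal C_m$, with data $L,\omega,V,h$. The constants below do not depend on $N$ or on these data.

Let $X^\theta(t,x)$ be the lifted flow of $\omega+h(t)(S_0+\theta\epsilon\psi_N)$, for $0\le\theta\le1$. Then $C^{-1}\le\partial_xX^\theta\le C$ and $|X^\theta-X^1|\le C\epsilon N$. Consider
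\begin{equation}\label{Wf}
\begin{aligned}
W(x)&:=X^1(L,x)-X^0(L,x)\\
&=\epsilon\int_0^1\!\int_0^L\frac{\partial_xX^\theta(L,x)}{\partial_xX^\theta(t,x)}\,h(t)\,\psi_N(X^\theta(t,x))\,dt\,d\theta .
\end{aligned}
\end{equation}

\step{Step A (Upper bound)} Integrating \eqref{Wf} in $x$ gives $\|W\|_{L^1}\le C\epsilon$. By (i), $W'=1-\partial_xX^0(L,\cdot)$. The flow $X^0$ involves only $S_0$, so $\|W\|_{C^k}\le C_k$ for every $k$. The Gagliardo--Nirenberg inequality yields
\[
\|W\|_\infty\le C_k\|W\|_{L^1}^{k/(k+1)}\|W\|_{C^k}^{1/(k+1)}\le C_k\,\epsilon N^{j/(k+1)} .
\]

\step{Step B (Lower bound)} Take $y\in Y\cap V$, a time $t_0$ as in (ii), and $x$ with $X^1(t_0,x)=y$. The velocity vanishes at $(t_0,y)$, so
\[
|\partial_tX^1|\le C|t-t_0|^{1/m}+C|X^1-y| .
\]
By Gr\"onwall's inequality, $|X^1(t,x)-y|\le C|t-t_0|^{1+1/m}$. For large $N$ there is thus a time interval of length $cN^{-m/(m+1)}$ on which $h\ge1/(2m)$ and $|X^\theta-y|\le1/N$ for all $\theta$. On this interval $\psi_N(X^\theta)\ge N$. The integrand in \eqref{Wf} is nonnegative, so
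\[
W(x)\ge c\,\epsilon N^{1/(m+1)} .
\]
If $k+1>j(m+1)$, this contradicts Step A for large $N$.
\end{proof}

We define $\mathcal S=C^\infty(\T)\setminus(\{0\}\cup\bigcup_m\mathcal C_m)$. It is residual by Lemma \ref{Lgen}.

\begin{lemma}\label{Ltongue}
Let $S\in\mathcal S$. Let $h\ge0$ be H\"older continuous, $T$-periodic and not constant, and let $\Phi_\omega$ be the time-$T$ map of $\dot x=\omega+h(t)S(x)$. For every large $q$ there is $\omega$ such that $\Phi_\omega$ has a periodic point of least period $q$ with multiplier greater than $1$.
\end{lemma}
\begin{proof}
Assume $S(y_0)=\min S<0$. If instead $\max S>0$, the same proof works with the signs of $\omega$ and of the rotation number reversed. Lift $\Phi_\omega$ to $\R$ by the flow, and let $\rho(\omega)=\lim\Phi_\omega^n(x)/(2\pi n)$. This is nondecreasing in $\omega$. Put
\[
\omega_-=|S(y_0)|\min h,\qquad\omega_+=|S(y_0)|\max h .
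\]
At $\omega_-$ the velocity at $y_0$ is never positive, so $\rho(\omega_-)\le0$. At $\omega_+$ every solution is nondecreasing. None is constant, since $h$ is not constant and $\omega_+>0$. Hence $\Phi_{\omega_+}(x)>x$ for all $x$, and $\rho(\omega_+)>0$.

Let $q>1/\rho(\omega_+)$. The map $\omega\mapsto\Phi^q_\omega(x)$ has positive derivative and is onto $\R$. So the equation
\begin{equation}\label{Om}
\Phi^q_{\Omega(x)}(x)=x+2\pi
\end{equation}
defines a smooth $2\pi$-periodic function $\Omega$. Since $\rho(\Omega(x))=1/q$, its values lie in $(\omega_-,\omega_+)$.

Suppose that $\Omega$ is constant. Then (i) holds with $\omega=\Omega$ and $L=qT$. For $y$ in a small closed arc around $y_0$, the number $-\Omega/S(y)$ stays in a compact subset of $(\min h,\max h)$. So (ii) also holds, and $S\in\mathcal C_m$ for large $m$. This is a contradiction.

Hence $\Omega'(x)<0$ for some $x$. Differentiating \eqref{Om} gives $\partial_x\Phi^q=1-\Omega'\partial_\omega\Phi^q>1$ there. The least period of $x$ is $q$, because $\rho=1/q$.
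\end{proof}

\subsection{A balance condition on the initial datum}
From now on $\nu$ is equivalent to Lebesgue measure. Call a density $f$ \emph{balanced} if there are an integer $q\ge2$, a nondegenerate interval $J$, and smooth functions $b_1<b_2<b_1+2\pi$ on $J$ such that
\begin{equation}\label{bal}
\int_{b_1(\omega)}^{b_2(\omega)}f(x,\omega)\,\cL(dx)=\frac1q\qquad\text{for almost every }\omega\in J .
\end{equation}

\begin{lemma}\label{Lbal}
Let $\mu^*$ be a rhythm of least period $T$, with period maps $\Phi_\omega$. Suppose that some $\Phi_{\omega_0}$ has a periodic point of least period $q\ge2$ with multiplier greater than $1$. Then every density in the basin of $\mu^*$ is balanced.
\end{lemma}
\begin{proof}
Let $\mu_0=f\,\cL\otimes\nu$ be in the basin.

\step{Step A (Sampling times)} Define $t_n$ inductively by letting $t_{n+1}$ minimize $d(\mu_t,\mu_0^*)$ over $|t-t_n-qT|\le T/2$. On such windows $\mu$ is asymptotically close to a time shift of $\mu^*$, by continuity of the semiflow. The windows have length $T$, so $\mu_{t_n}\to\mu_0^*$. Any limit point $s\in[-T/2,T/2]$ of $t_{n+1}-t_n-qT$ then satisfies $\mu^*_{qT+s}=\mu^*_0$, so $s=0$. Let $G_n(\cdot,\omega)$ be the characteristic map of $\mu$ from $t_n$ to $t_{n+1}$. The mean fields on these intervals converge uniformly to that of $\mu^*$. Hence $G_n\to\Phi^q$ with all derivatives, locally uniformly in $(x,\omega)$.

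\step{Step B (Two dividing characteristics)} Let $x_1,x_2$ be points of the given orbit that are consecutive on the circle. They continue to consecutive points $x_i(\omega)$ of a $q$-periodic orbit for $\omega$ near $\omega_0$. Choose disjoint closed arcs $U_i$ around $x_i$, and then a small compact interval $J$ around $\omega_0$, so that for $\omega\in J$ the map $\Phi_\omega^{-q}$ sends $U_i$ into its interior with derivative at most some $\theta<1$. After increasing $\theta$ slightly, the same is true of $G_n^{-1}$ for $n\ge n_0$.

The map $(y_n)_{n\ge n_0}\mapsto(G_n^{-1}(y_{n+1},\omega))_{n\ge n_0}$ is a contraction of the set of sequences in $U_i$, for the supremum norm. So exactly one characteristic lies in $U_i$ at all the times $t_n$, $n\ge n_0$. By the implicit function theorem in $\ell^\infty$, its initial point $b_i(\omega)$ is smooth in the interior of $J$. Choose lifts with $b_1<b_2<b_1+2\pi$. Any other characteristic is outside $U_i$ at some $t_n$, and hence at all later sampling times, because $G_n^{-1}U_i\subset U_i$.

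\step{Step C (Masses)} Let $V$ be the open arc from $U_1$ to $U_2$, and let $V'$ be the other gap. The flow preserves cyclic order. So for large $n$, $X(t_n,x,\omega)$ lies in $V$ if $x\in(b_1,b_2)$, and in $V'$ if $x\in(b_2,b_1+2\pi)$. Let $\chi\in C(\T)$ equal $1$ on $V$ and $0$ on $V'$, and let $\phi\ge0$ be continuous and supported in $J$. By dominated convergence,
\[
\int\chi(x)\phi(\omega)\,d\mu_0^*=\int\phi(\omega)\int_{b_1(\omega)}^{b_2(\omega)}f\,d\cL\ \nu(d\omega).
\]
Since $x_i(J)$ lies in the interior of $U_i$, we can choose $\chi$ below, or above, the indicator of $[x_1(\omega),x_2(\omega))$ for all $\omega\in J$. So the left side of \eqref{bal} equals the conditional $\mu_0^*$-measure of that arc, for almost every $\omega\in J$.

These conditional measures are $\Phi_\omega$-invariant, because $\mu^*_T=\mu^*_0$. The periodic orbit cuts $\T$ into $q$ half-open arcs, which $\Phi_\omega$ permutes transitively. Each therefore has measure $1/q$.
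\end{proof}

\begin{lemma}\label{Lmeagre}
The balanced densities form a meagre subset of $\cD^\nu$ and of each $\cD_k^\nu$.
\end{lemma}
\begin{proof}
For $\cD^\nu$ take $k=0$ below. Fix $q$, an integer $m$, and a compact interval $J$ with rational endpoints. Let $\mathcal E$ be the set of densities satisfying \eqref{bal} for some $b_1,b_2$ with $\|b_i\|_{C^{k,1}(J)}\le m$ and $1/m\le b_2-b_1\le2\pi-1/m$. Countably many such sets cover the balanced densities. Each is closed by the Arzel\`a--Ascoli theorem.

Suppose that $\mathcal E$ has an interior point $f$. By mollification and mixing with the constant density, we may assume that $f$ is smooth and positive near $\T\times J$. Let $\phi(\omega)$ be a smooth cutoff, equal to $1$ on $J$ and supported close to $J$. For a small fixed $\epsilon>0$ and all $N\ge1$,
\[
f+\epsilon N^{-k}\phi(\omega)\cos(x-N\omega)\in\mathcal E .
\]
With the corresponding $b_1,b_2$, which depend on $N$, condition \eqref{bal} reads
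\[
\frac{\epsilon}{\pi N^k}\sin\Big(\frac{b_2-b_1}2\Big)\cos\Big(\frac{b_1+b_2}2-N\omega\Big)=\frac1q-\int_{b_1}^{b_2}f\,d\cL .
\]
The right side and the reciprocal of the sine are bounded in $C^{k,1}(J)$, uniformly in $N$. Hence so is $N^{-k}\cos\Theta_N$, where $\Theta_N=\frac12(b_1+b_2)-N\omega$. But its $k$-th derivative is $\pm\cos\Theta_N$ or $\pm\sin\Theta_N$, up to $O(1/N)$. For large $N$ this varies by more than $1$ on an interval of length $O(1/N)$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Take $s\in(0,1]$ with $\int|\omega|^sd\nu<\infty$. Every solution satisfies
\[
|\sigma[\mu_t]-\sigma[\mu_{t'}]|\le C\int\min\{1,(1+|\omega|)|t-t'|\}\,\nu(d\omega)\le C|t-t'|^s .
\]
So for any rhythm $\mu^*$, Lemma \ref{Ltongue} applies to $h=\kappa\sigma[\mu^*_t]\ge0$, with $T$ the least period of $\mu^*$. By Lemma \ref{Lbal}, every density in its basin is balanced. The set of balanced densities does not depend on the rhythm, and it is meagre by Lemma \ref{Lmeagre}.\qed

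\subsection{Proof of Corollary \ref{C1}}
We use the dispersion argument of \cite{OKT,HHTY}, allowing a small mass outside the cluster. Let $Q=[-\delta,\delta]\times[1-\delta\kappa,1+\delta\kappa]$. The condition $\mu_0(Q)>1-\delta$ defines a nonempty open subset of $\cD^\nu$. Let $x_\pm(t)$ be the lifted characteristics issued from $(\pm\delta,1\pm\delta\kappa)$. All characteristics issued from $Q$ stay between them. Put $w=x_+-x_-$. As long as $w\le2D$,
\begin{gather*}
\sigma[\mu_t]=I(x_-)+O(D+\delta),\qquad\dot x_-=1+O(\kappa),\\
\dot w=2\delta\kappa+\kappa\big(I(x_-)S'(x_-)+O(D+\delta)\big)w .
\end{gather*}
Let $D$ be small and $\kappa\le\delta\le D/2$. If $w(t)\le D$, then $w\le2D$ on $[t,t+2\pi]$. Since $\int IS'<0$,
\[
w(t+2\pi)\le(1-c\kappa)w(t)+C\delta\kappa,
\]
with $c,C>0$ depending only on $I$ and $S$. Taking also $\delta\le cD/C$, we get $w\le2D$ for all times by induction. Thus $\sigma[\mu_t]=I(x_-(t))+O(D)$ with $x_-(t)\to\infty$, which gives the stated oscillation for small $D$. This excludes attraction to any solution with constant mean field. Theorem \ref{T2} excludes rhythms for generic data.\qed

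\begin{remark}\label{Rem}
At weak coupling, a single higher harmonic already has this effect. Let the Fourier coefficient $\hat S(q)$ be nonzero for some $q\ge2$, and fix $c>0$. Consider a rhythm with least period $T\le1/c$ such that $\sigma_1:=T^{-1}\int_0^T\sigma[\mu_t^*]e^{2\pi it/T}dt$ satisfies $|\sigma_1|\ge c$. Then \eqref{Om} gives
\[
\Omega(x)=\frac{2\pi}{qT}-\frac\kappa{qT}\int_0^{qT}\sigma[\mu_t^*]\,S\Big(x+\frac{2\pi t}{qT}\Big)dt+O(\kappa^2).
\]
So $\hat\Omega(q)=-\kappa\hat S(q)\sigma_1+O(\kappa^2)\ne0$ for small $\kappa$, and $\Omega$ is not constant. By Lemmas \ref{Lbal} and \ref{Lmeagre}, the basin is meagre. This applies, for example, to $S=-\sin x+\epsilon\sin2x$ with any $\epsilon\ne0$.
\end{remark}

\section{Conclusion}\label{sec:7}
For the sinusoidal Winfree equation with weak coupling and Gaussian or similar frequencies, we have located the synchronization threshold. Below it all integrable data relax to equilibrium. Above it, a population with uniform phases converges to a stable, partially locked periodic solution. For a generic sensitivity the population can still synchronize, but subharmonic groups keep a record of the initial datum, and no rhythm attracts more than a meagre set. When the frequency density has full support, the question of open basins raised in \cite{HHTY} thus has opposite answers in the two cases.

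Several points remain open. Theorem \ref{T1} requires $\gamma$ to be small in terms of $K$, and it does not cover $K=K_c$ or the uniform frequency distribution of \cite{AS}. We have not shown that the basin in its part (2) is dense. Theorem \ref{T2} uses frequencies that may lie far in the tail of $\nu$, so the departure from periodicity can be very small. For compactly supported $\nu$, we do not know whether the necessary resonances generically occur inside the support. Finally, we have not identified the limits of the aperiodic solutions of Corollary \ref{C1}. The presence of resonances of all large orders suggests that they are limit-periodic.

\end{document}
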